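\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ti}{\tilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{On Higgs bundles in cyclic Hitchin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $n=3,4$, the Hitchin section has the pointwise largest pullback metric among all polystable $SL(n,\C)$-Higgs bundles with characteristic polynomial $\lambda^n-q$, and we determine the case of equality. This settles a conjecture of Dai and Li on these Hitchin fibers. As a result, every equivariant minimal surface in the symmetric space of $SL(3,\C)$, $Sp(4,\C)$ or $SO_0(2,m)$ is dominated by the minimal surface of a Hitchin representation. We also compare the translation lengths of the two representations. The main tools are two Schwarz lemmas for the singular values of the Higgs field, which hold for bundles of any rank.
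\end{abstract}

\maketitle

\section{Introduction}
Fix a closed Riemann surface $\Sigma$ of genus at least $2$, with underlying surface $S$ and canonical bundle $K$. By the theorems of Hitchin \cite{Hitchin87}, Simpson \cite{Simpson}, Donaldson \cite{Donaldson} and Corlette \cite{Corlette}, a polystable $SL(n,\C)$-Higgs bundle $(E,\phi)$ over $\Sigma$ is equivalent to a reductive representation $\rho:\pi_1(S)\to SL(n,\C)$. The link between them is a solution $h$ of the Hitchin equation
\[
F^{\nabla^h}+[\phi,\phi^{*_h}]=0,
\]
or equivalently a $\rho$-equivariant harmonic map $f:\widetilde\Sigma\to SL(n,\C)/SU(n)$. A basic problem is to estimate $f$ and $\rho$ in terms of the holomorphic data.

The simplest such datum is the characteristic polynomial of $\phi$. The Higgs bundles with a given characteristic polynomial form a Hitchin fiber, and each fiber contains one point of the Hitchin section \cite{Hitchin92}. This paper concerns the fibers
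\[
\det(\lambda-\phi)=\lambda^n-q,\qquad q\in H^0(\Sigma,K^n),
\]
which we call the \emph{cyclic Hitchin fibers}. The Hitchin section meets such a fiber at
\begin{equation}\label{section}
\ti E=K^{\frac{n-1}{2}}\oplus K^{\frac{n-3}{2}}\oplus\cdots\oplus K^{\frac{1-n}{2}},\qquad
\ti\phi=\begin{pmatrix}0&&&q\\1&0&&\\&\ddots&\ddots&\\&&1&0\end{pmatrix}.
\end{equation}
For $n\geq3$, every harmonic map coming from a cyclic fiber is weakly conformal. It is therefore a branched minimal immersion unless it is constant.

Most Higgs bundles in a cyclic fiber are not cyclic. The fiber has half the dimension of the moduli space, while for $q\neq0$ it contains only finitely many cyclic Higgs bundles. For the others, the Hitchin equation does not reduce to a Toda system.

\subsection{Comparison inside the cyclic Hitchin fibers}
The following conjecture was made by Dai and Li \cite{DL2} for $SL(n,\R)$-Higgs bundles. It is stated for $SL(n,\C)$ in \cite[Section 10]{Li}.

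\begin{conj}\label{conj}
In each Hitchin fiber, the pullback metric of the harmonic map is pointwise largest at the Hitchin section. In particular, the Morse function $\int_\Sigma\tr(\phi\phi^*)\sqrt{-1}\,dz\wedge d\bar z$ is largest there.
\end{conj}

We prove the conjecture on every cyclic fiber in ranks three and four.

\begin{thm}\label{main}
Let $n=3$ or $4$, and let $(E,\phi)$ be a polystable $SL(n,\C)$-Higgs bundle with $\det(\lambda-\phi)=\lambda^n-q$. Let $g,\ti g$ be the pullback metrics for $(E,\phi)$ and $(\ti E,\ti\phi)$. Then one of the following holds:\\
(1) $g<\ti g$ at every point of $\Sigma$;\\
(2) $(E,\phi)\cong(\ti E\otimes L,\ti\phi)$ for a line bundle $L$ with $L^n=\mathcal O$, and $g\equiv\ti g$.
\end{thm}

There is no assumption on the zeros of $q$, so the spectral curve may be singular or reducible.

\begin{cor}\label{morse}
For $n=3,4$, the maximum of the Morse function on a cyclic Hitchin fiber is attained exactly at the points $(\ti E\otimes L,\ti\phi)$ with $L^n=\mathcal O$.
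\end{cor}

\begin{rem}
(1) For $n=2$, Conjecture \ref{conj} is a theorem of Deroin and Tholozan \cite{DT}. Dai and Li \cite{DL3} proved it for the fibers that contain an $n$-Fuchsian representation. This includes the case $q=0$ of Theorem \ref{main}. In those fibers the dominating map takes values in a totally geodesic hyperbolic plane. To our knowledge, Theorem \ref{main} gives the first entire fibers without this property on which the conjecture is known.

(2) For $n\le4$, Dai and Li \cite{DL2} proved the inequality when $(E,\phi)$ is a cyclic $SL(n,\R)$-Higgs bundle. Sagman and To\v{s}i\'c \cite{ST} have since extended the analysis of \cite{DL2} to cyclic Higgs bundles for other Lie groups.

(3) Pointwise results on cyclic Higgs bundles need not extend to general ones. The energy density increases along the $\C^*$-orbit of a cyclic Higgs bundle \cite{DL2}, but Hu \cite{Hu} showed that this fails for some stable Higgs bundles in every rank $n\geq3$.
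\end{rem}

\subsection{Minimal surfaces in rank two}
For several groups of rank two, every minimal surface comes from a cyclic fiber. Recall that a Hitchin representation into $SL(3,\R)$, $Sp(4,\R)$ or $SO_0(2,3)$ has a unique equivariant minimal surface, by Loftin \cite{Loftin} and Labourie \cite{Lab07,Lab17}. Let $(G,G')$ be one of the pairs
\[
(SL(3,\C),SL(3,\R)),\quad (SL(3,\mathbb H),SL(3,\R)),\quad (Sp(4,\C),Sp(4,\R)),\quad (SO_0(2,m),SO_0(2,3)),
\]
where $m\geq3$. We give the symmetric space of $G'$ the metric induced from that of $G$.

\begin{thm}\label{ranktwo}
Let $\rho:\pi_1(S)\to G$ be a representation and $f$ be a $\rho$-equivariant branched minimal immersion of $\widetilde S$ into the symmetric space of $G$. Then there is a Hitchin representation $\ti\rho:\pi_1(S)\to G'$ whose minimal immersion $\ti f$ induces the same conformal structure as $f$ and satisfies $g_f\leq g_{\ti f}$.
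\end{thm}

\begin{rem}
Such an $f$ exists for every reductive Anosov representation \cite{Lab08}, and it need not be unique. For representations in the Gothen components of $Sp(4,\R)$, Theorem \ref{ranktwo} is in \cite{DL2}. Here $\rho$ is not assumed to be maximal, real or discrete.
\end{rem}

\subsection{Translation lengths}
Conjecture \ref{conj} was modeled on a conjecture of Deroin and Tholozan \cite{DT}, which predicts that the Hitchin section has the largest translation lengths in its fiber. We obtain this up to an explicit factor. Denote by $\ell_\rho(\gamma)$ the translation length of $\rho(\gamma)$ in the symmetric space.

\begin{cor}\label{lengths}
In the setting of Theorem \ref{main}, let $\rho,\ti\rho$ be the representations corresponding to $(E,\phi)$ and $(\ti E,\ti\phi)$. Then
\[
\ell_\rho(\gamma)\leq\sqrt{n/2}\;\ell_{\ti\rho}(\gamma)\qquad\text{for all }\gamma\in\pi_1(S).
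\]
\end{cor}

The factor does not depend on $\Sigma$ or $q$, but we do not reach the conjectured factor $1$. We also do not treat the cyclic fibers for $n\geq5$ or for $G_2$, and we make no claim about the other Hitchin fibers.

\subsection{Schwarz lemmas for singular values}
The proofs in \cite{DT,DL3} use the Bochner formula for the energy density and discard its gradient term. This is sharp when the model is totally geodesic, but not when the model is $(\ti E,\ti\phi)$ with $q\neq0$.

We work with singular values of $\phi$ instead. We find functions of them which are subsolutions of the Toda system of $(\ti E,\ti\phi)$, even though $(E,\phi)$ has no splitting. The first case is the following. If $\phi^3=q\cdot\Id$ on a bundle of any rank, then the operator norm satisfies
\[
\partial_z\partial_{\bar z}\log\|\phi\|^2\geq\|\phi\|^2-\frac{|q|^2}{\|\phi\|^4}.
\]
With equality, this is the equation of the Blaschke metric of an affine sphere. The second case is a skew-symmetric Higgs field of rank at most $4$ with $\tr\phi^2=0$, on an orthogonal bundle of any rank. There we obtain a cooperative system of two inequalities (Proposition \ref{system}). It applies to $SL(4,\C)$ through $\Lambda^2E$. In both cases the last step is a maximum principle, in the spirit of \cite{DL2}.

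\subsection*{Structure of the article.}
Section \ref{pre} fixes the notation and recalls the Toda system. Section \ref{bochner} contains a Bochner inequality for the operator norm, together with its equality case. We prove Theorem \ref{main} for $n=3$ in Section \ref{three} and for $n=4$ in Section \ref{four}. The applications are in Section \ref{applications}.

\section{Preliminaries}\label{pre}
General references for this section are \cite{Bar,Li}.

\subsection{Higgs bundles and harmonic maps}
A \emph{harmonic bundle} is a Higgs bundle $(E,\phi)$ together with a solution $h=\la\cdot,\cdot\ra$ of the Hitchin equation. Hermitian products are linear in the first variable. In a local coordinate $z$, we use the same letters for $\phi,q$ and their coefficients, and we put
\[
\triangle=\partial_z\partial_{\bar z},\qquad M=\phi\phi^*-\phi^*\phi.
\]
Let $\nabla$ be the Chern connection. The Hitchin equation reads $\nabla_{\bar z}\nabla_z-\nabla_z\nabla_{\bar z}=M$. Hence a local holomorphic section $t$ of $E$ or of $\Lambda^kE$ satisfies
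\begin{equation}\label{boch1}
\triangle|t|^2=\la Mt,t\ra+|\nabla_zt|^2,
\end{equation}
where $M$ acts on $\Lambda^kE$ as a derivation. Where $t\neq0$, this gives
\begin{equation}\label{boch2}
\triangle\log|t|^2=\frac{\la Mt,t\ra+|(\nabla_zt)^\perp|^2}{|t|^2}.
\end{equation}
Here $\perp$ denotes the component orthogonal to $t$.

We write $\|\phi\|$ for the operator norm and $|\phi|^2=\tr(\phi\phi^*)$. If $E$ has rank $n$ and $\tr\phi=\tr\phi^2=0$, the pullback metric is
\[
g=2n|\phi|^2\,dz\otimes d\bar z.
\]
The representation $\rho$ is the holonomy of the flat connection $\nabla+\Phi$, where $\Phi=\phi\,dz+\phi^*d\bar z$.

\subsection{Cyclic Higgs bundles in the Hitchin component}
The harmonic metric of \eqref{section} is diagonal \cite{Bar}, say $\mathrm{diag}(h_1,\dots,h_n)$, and $h_{n+1-k}=h_k^{-1}$. The norms of the entries of $\ti\phi$ are given by
\[
a_0^2=|q|^2h_n^{-1}h_1,\qquad a_k^2=h_k^{-1}h_{k+1},\quad 1\leq k\leq n-1.
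\]
They satisfy $a_k=a_{n-k}>0$ for $1\leq k\leq n-1$. For $n=3$, we have
\begin{equation}\label{toda3}
\triangle\log a_1^2=a_1^2-a_0^2,\qquad a_0a_1^2=|q|,\qquad|\ti\phi|^2=a_0^2+2a_1^2.
\end{equation}
For $n=4$, we have
\begin{equation}\label{toda4}
\begin{gathered}
\triangle\log a_1^2=2a_1^2-a_0^2-a_2^2,\qquad\triangle\log a_2^2=2a_2^2-2a_1^2,\\
a_0a_1^2a_2=|q|,\qquad|\ti\phi|^2=a_0^2+2a_1^2+a_2^2.
\end{gathered}
\end{equation}

The next estimates are known. We include the short proof of the last one.

\begin{lem}\label{order}
For $n=3$, we have $a_0<a_1$. For $n=4$, we have $a_0<a_1<a_2$ and $a_0^2+a_2^2<2a_1^2$.
\end{lem}
\begin{proof}
The ordering of the $a_k$ is proved in \cite{DL1} and in \cite[Section 5]{DL2}. Let $n=4$ and $A=a_0^2+a_2^2$. Outside the zeros of $q$, we have $\triangle\log a_0^2=2a_0^2-2a_1^2$. By the Cauchy--Schwarz inequality and continuity,
\[
\triangle\log A\geq\frac{a_0^2(2a_0^2-2a_1^2)+a_2^2(2a_2^2-2a_1^2)}{A}
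\]
everywhere. This also holds if $q\equiv0$. Therefore
\[
\triangle\log\frac{A}{2a_1^2}\geq2(A-2a_1^2)+\frac{(a_2^2-a_0^2)^2}{A}.
\]
The last term is positive, so $A<2a_1^2$ at a maximum point of $A/a_1^2$.
\end{proof}

\section{Maximum principle for the operator norm}\label{bochner}
The operator norm is not smooth, so we understand differential inequalities in the barrier sense of Calabi \cite{Calabi}. For a function $u$ which is continuous near $p$, the statement $\triangle u(p)\geq F$ means that there is a smooth function $u'\leq u$ near $p$ with $u'(p)=u(p)$ and $\triangle u'(p)\geq F$. For smooth $u$, this implies the usual inequality. We use two facts.

\begin{itemize}
\item If $u$ has a local maximum at $p$ and $\triangle u(p)\geq F$, then $F\leq0$.
\item If $u\leq0$ and $\triangle u\geq Cu$ near $p$ for a constant $C\geq0$, and $u(p)=0$, then $u\equiv0$ near $p$. This is the strong maximum principle of Hopf and Calabi.
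\end{itemize}

Let $(E,\phi,h)$ be a harmonic bundle. At a point where $\phi\neq0$, let $X$ and $Y$ be the eigenspaces of $\phi^*\phi$ and $\phi\phi^*$ for the eigenvalue $\|\phi\|^2$. For a unit vector $x\in X$, put $y=\phi x/\|\phi\|\in Y$ and
\begin{equation}\label{delta}
\delta(x)=\la My,y\ra-\la Mx,x\ra=2\|\phi\|^2-|\phi y|^2-|\phi^*x|^2.
\end{equation}

\begin{lem}\label{norm}
(1) Where $\phi\neq0$, we have $\triangle\log\|\phi\|^2\geq\delta(x)$ for every unit vector $x\in X$.\\
(2) Suppose that $\|\phi\|$ is smooth and positive, that $X$ has constant rank, and that equality holds in (1) at every point and for every $x$. Then $X$ and $Y$ are $\nabla$-parallel subbundles, and $\phi^*\phi$ preserves $Y$.
\end{lem}
\begin{proof}
Let $x\in X_p$ be a unit vector. Choose a local holomorphic section $t$ with $t(p)=x$ and $\nabla_zt(p)=0$. The function $u'=\log|\phi t|^2-\log|t|^2$ touches $\log\|\phi\|^2$ from below at $p$. By \eqref{boch2},
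\[
\triangle u'(p)=\delta(x)+\|\phi\|^{-2}\big|((\nabla_z\phi)x)^\perp\big|^2,
\]
where $\perp$ is taken with respect to $y$. This proves (1).

In the situation of (2), the last term vanishes, so $(\nabla_z\phi)X\subset Y$. Now consider the dual bundle with the transposed Higgs field. It has the same operator norm, and the value of $\delta$ at the covector $\la\cdot,y\ra$ is $\delta(x)$. The same argument then gives $(\nabla_z\phi)^*Y\subset X$, that is, $(\nabla_z\phi)X^\perp\subset Y^\perp$.

It follows that $\nabla_z(\phi^*\phi)=\phi^*\nabla_z\phi$ preserves $X$ and $X^\perp$, and so does its adjoint $\nabla_{\bar z}(\phi^*\phi)$. Differentiating $(\phi^*\phi-\|\phi\|^2)x=0$ for a smooth section $x$ of $X$ and projecting to $X^\perp$, we see that $X$ is parallel. In the same way $Y$ is parallel. Hence the curvature $M$ preserves $Y$. Since $\phi\phi^*$ preserves $Y$, so does $\phi^*\phi$.
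\end{proof}

\section{Comparison inside the Hitchin fibers at $\lambda^3-q$}\label{three}
In this section $q$ is a cubic differential, and $a_0,a_1$ are as in \eqref{toda3}. We first estimate $\delta$. The proof uses the defect operators of a contraction, which are familiar from dilation theory \cite{SNF}.

\begin{lem}\label{alg3}
Let $\phi\neq0$ be an endomorphism of a Hermitian vector space with $\phi^3=q\cdot\Id$. Then for every unit vector $x\in X$,
\[
\delta(x)\geq\|\phi\|^2-\frac{|q|^2}{\|\phi\|^4}.
\]
If equality holds and $|q|<\|\phi\|^3$, then $\dim X\geq2$.
\end{lem}
\begin{proof}
By scaling, assume $\|\phi\|=1$. Let $D=(\Id-\phi^*\phi)^{1/2}$ and $D_*=(\Id-\phi\phi^*)^{1/2}$. Since $\phi^3$ is a scalar,
\[
D^2\phi^2=\phi^2-q\phi^*=\phi^2D_*^2.
\]
Choose a polynomial which agrees with the square root on the spectra of $D^2$ and $D_*^2$. Applying it, we get $D\phi^2=\phi^2D_*$. Therefore
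\begin{equation}\label{defect}
|\phi y|^2-|q|^2=|D\phi^2x|^2=|\phi^2D_*x|^2\leq|D_*x|^2=1-|\phi^*x|^2.
\end{equation}
By \eqref{delta}, this says $\delta(x)\geq1-|q|^2$.

Suppose that equality holds in \eqref{defect} and that $X=\C x$, so that $Y=\C y$. If $D_*x=0$, then $x\in Y$. If $w=D_*x\neq0$, then $|\phi^2w|=|w|$, so both $w$ and $\phi w$ lie in $X$. In either case $x$ is an eigenvector of $\phi$ with an eigenvalue of modulus $1$. This forces $|q|=1$.
\end{proof}

\begin{thm}\label{schwarz3}
Let $(E,\phi,h)$ be a harmonic bundle of rank $N$ over $\Sigma$ with $\phi^3=q\cdot\Id$. Then
\[
\|\phi\|\leq a_1,\qquad|\phi|^2\leq\frac N3(a_0^2+2a_1^2).
\]
If either inequality is an equality at one point, then $\|\phi\|\equiv a_1$.
\end{thm}
\begin{proof}
The function $u=\log(\|\phi\|^2/a_1^2)$ is globally defined and continuous, with values in $[-\infty,\infty)$. Where $\phi\neq0$, Lemmas \ref{norm}, \ref{alg3} and equation \eqref{toda3} give
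\begin{equation}\label{u3}
\triangle u\geq a_1^2(e^u-1)+a_0^2(1-e^{-2u}).
\end{equation}
So $u$ has no positive maximum, and $\|\phi\|\leq a_1$. Near a zero of $u$, the right hand side of \eqref{u3} is at least $Cu$ for some $C\geq0$. By the strong maximum principle, either $u<0$ everywhere or $u\equiv0$.

Consider a point where $q\neq0$. Since $\phi^{-1}=\phi^2/q$, all the singular values of $\phi$ lie in $[|q|/a_1^2,a_1]=[a_0,a_1]$. Their product is $|q|^{N/3}$, so the mean of their logarithms is $\frac13\log a_0+\frac23\log a_1$. The bound on $|\phi|^2$ follows from the convexity of $t\mapsto e^{2t}$. Equality requires the largest singular value to be $a_1$.

At a point where $q=0$, we have $a_0=0$ and $\phi^3=0$. Then $\phi$ has rank at most $2N/3$, and the same conclusions hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
By the Cayley--Hamilton theorem, $\phi^3=q\cdot\Id$. So $g\leq\ti g$ by Theorem \ref{schwarz3}. Tensoring with a flat unitary line bundle does not change the pullback metric. It remains to show that equality at one point implies (2).

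In that case $\|\phi\|\equiv a_1$. By \eqref{toda3}, equality holds everywhere in Lemma \ref{norm}(1) and in Lemma \ref{alg3}. By Lemma \ref{order}, $|q|<a_1^3$, so $\dim X\geq2$. Also $X\neq E$, because $|\det\phi|=|q|$. Thus $X$ has constant rank $2$, and Lemma \ref{norm}(2) applies.

The line bundles $L_1=Y^\perp$ and $L_3=X^\perp$ are parallel, and $L_1$ is an eigenline of $\phi^*\phi$. So at each point either $L_1=L_3$ or $L_1\perp L_3$. In the first case $\phi/a_1$ would restrict to a unitary map of $X=Y$, which contradicts $|q|<a_1^3$. Hence, with $L_2=X\cap Y$, we get an orthogonal splitting
\[
E=L_1\oplus L_2\oplus L_3.
\]
It is parallel, and so it is holomorphic.

Now $\phi L_3\subset L_1$, and $\phi/a_1$ maps $L_1\oplus L_2$ isometrically onto $L_2\oplus L_3$. The only diagonal entry of $\phi$ that could be nonzero is the one on $L_2$, and it vanishes since $\tr\phi=0$. So $\phi L_2=L_3$, and then $\phi L_1=L_2$. These maps give holomorphic isomorphisms $L_1\cong L_2K$ and $L_2\cong L_3K$. Under them, the remaining entry of $\phi$ is $\det\phi=q$. Therefore $(E,\phi)\cong(\ti E\otimes L_2,\ti\phi)$, and $L_2^3=\det E=\mathcal O$.
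\end{proof}

\section{Comparison inside the Hitchin fibers at $\lambda^4-q$}\label{four}
In this section $q$ is a quartic differential, and $a_0,a_1,a_2$ are as in \eqref{toda4}. We use the double cover $SL(4,\C)\to SO(6,\C)$, and we work more generally with orthogonal Higgs bundles.

\subsection{Two inequalities for skew-symmetric matrices}
Let $V$ be the complexification of a Euclidean space of dimension $N\geq5$. It has a conjugation, a symmetric bilinear form $Q$ and the Hermitian product $\la x,y\ra=Q(x,\bar y)$. The exterior powers of $V$ inherit these structures. We identify $\Lambda^2V$ with the $Q$-skew endomorphisms by
\[
(x\wedge y)(w)=Q(y,w)x-Q(x,w)y.
\]
Denote by $P_Z$ the Hermitian projection onto a subspace $Z$.

Let $\phi\in\Lambda^2V$ be nonzero and of rank at most $4$. By the unitary normal form of a $2$-vector,
\[
\phi=b_1\omega_1+b_2\omega_2,\qquad b_1\geq b_2\geq0,
\]
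where $\omega_i$ is a unit vector in $\Lambda^2X_i$, and $X_1,X_2$ are Hermitian orthogonal planes. Then
\begin{equation}\label{svd}
\phi\phi^*=b_1^2P_{X_1}+b_2^2P_{X_2},\qquad\phi^*\phi=b_1^2P_{\bar X_1}+b_2^2P_{\bar X_2}.
\end{equation}
In particular $\|\phi\|=b_1$ and $|\phi|^2=2(b_1^2+b_2^2)$. Put
\[
v=\tfrac12\phi\wedge\phi=b_1b_2\,\omega_1\wedge\omega_2\in\Lambda^4V.
\]
The characteristic polynomial is
\begin{equation}\label{char}
\det(\lambda-\phi)=\lambda^{N-4}\big(\lambda^4+Q(\phi,\phi)\lambda^2+Q(v,v)\big).
\end{equation}
As before, $M=\phi\phi^*-\phi^*\phi$. The next lemma is the main point of this section.

\begin{lem}\label{alg4}
If $Q(\phi,\phi)=0$, then $\tr(MP_{X_1})\geq b_1^2-b_2^2$.
\end{lem}
\begin{proof}
Step 1: We choose an adapted basis.

By the Takagi factorization, $X_1$ has an orthonormal basis $x_1,x_2$ with $Q(x_i,x_j)=c_i\delta_{ij}$ and $0\leq c_i\leq1$. Multiplying $\phi$ by a complex number and changing the phase of $\omega_2$, we may assume
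\[
\phi=x_1\wedge x_2+r\omega_2,\qquad0\leq r\leq1.
\]
Let $s_i=(1-c_i^2)^{1/2}$. If $s_i\neq0$, define $y_i$ by $\bar x_i=c_ix_i+s_iy_i$. If $s_i=0$, enlarge $V$ by a new real unit vector $e$ and put $y_i=\sqrt{-1}\,e$. In both cases $x_1,x_2,y_1,y_2$ are orthonormal, their span $Z$ is invariant under conjugation, and
\[
Q(x_i,y_j)=s_i\delta_{ij},\qquad Q(y_i,y_j)=-c_i\delta_{ij}.
\]
Since $X_2\perp X_1$, we can write
\[
\omega_2=\tau\,y_1\wedge y_2+y_1\wedge w_1+y_2\wedge w_2+\omega_0,\qquad\tau\in\C,\quad w_i\in Z^\perp,\quad\omega_0\in\Lambda^2Z^\perp.
\]
Put $m_0=|\omega_0|^2$ and $m_i=|w_i|^2$ for $i=1,2$. Then
\begin{equation}\label{sum}
|\tau|^2+m_0+m_1+m_2=1.
\end{equation}
The norm of $P_{X_2}y_i$ is the norm of the Hermitian contraction of $\omega_2$ with $y_i$. So $|P_{X_2}y_i|^2=|\tau|^2+m_i$. By \eqref{svd}, we have $\tr(MP_{X_1})=2-T$, where
\[
T=c_1^2+c_2^2+r^2\big(s_1^2(|\tau|^2+m_1)+s_2^2(|\tau|^2+m_2)\big).
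\]
We must show that $T\leq1+r^2$.

If $c_1^2+c_2^2\leq1$, then $T\leq2r^2+(1-r^2)(c_1^2+c_2^2)\leq1+r^2$. Otherwise define $\kappa>0$ by
\[
\kappa^2=c_1^2+c_2^2-1=c_1^2c_2^2-s_1^2s_2^2.
\]
Then $s_1^2=c_2^2-\kappa^2$, $s_2^2=c_1^2-\kappa^2$ and $s_1^2+s_2^2=1-\kappa^2$. Put $c_0=1$, so that $\kappa\leq c_i$ for $i=0,1,2$. By \eqref{sum}, the inequality $T\leq1+r^2$ is equivalent to
\begin{equation}\label{goal}
\kappa^2(1-r^2)\leq r^2\sum_{i=0}^2m_i(c_i^2-\kappa^2).
\end{equation}

Step 2: We use the condition $Q(\phi,\phi)=0$.

In the chosen basis it reads
\begin{equation}\label{null}
c_1c_2(1+r^2\tau^2)+2s_1s_2r\tau=r^2\big(c_1Q(w_1,w_1)+c_2Q(w_2,w_2)-Q(\omega_0,\omega_0)\big).
\end{equation}
The modulus of the right hand side is at most $r^2\sum_{i=0}^2m_ic_i$. Let $t=r\tau$ and
\[
\zeta=\frac{-s_1s_2+\sqrt{-1}\,\kappa}{c_1c_2},\qquad|\zeta|=1.
\]
The left hand side of \eqref{null} equals $c_1c_2(1-\zeta t)(1-\bar\zeta t)$. Moreover,
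\[
|1-\zeta t|\,|1-\bar\zeta t|=\big|\bar\zeta(1-\zeta t)(1-\zeta\bar t)\big|=\big|\bar\zeta-2\operatorname{Re}t+\zeta|t|^2\big|\geq(1-|t|^2)\operatorname{Im}\zeta.
\]
Therefore $\kappa(1-r^2|\tau|^2)\leq r^2\sum_im_ic_i$. By \eqref{sum}, this becomes
\[
\kappa(1-r^2)\leq r^2\sum_{i=0}^2m_i(c_i-\kappa).
\]
Multiply by $\kappa$ and use $\kappa(c_i-\kappa)\leq c_i^2-\kappa^2$. We obtain \eqref{goal}.
\end{proof}

\begin{lem}\label{algv}
We have $b_1^2\la Mv,v\ra\geq|v|^4-|Q(v,v)|^2$.
\end{lem}
\begin{proof}
We may assume $v\neq0$. Let $U=X_1\oplus X_2$. Let $t_1,\dots,t_4\in[0,1]$ be the singular values of the matrix of $Q|_U$ in an orthonormal basis. Then
\[
\tr(P_{\bar U}P_U)=\sum_kt_k^2,\qquad|Q(v,v)|=|v|^2\prod_kt_k.
\]
Since $\tr(P_{\bar X_i}P_U)\leq2$, equation \eqref{svd} gives
\[
\frac{\la Mv,v\ra}{|v|^2}=\tr(MP_U)=\sum_{i=1}^2b_i^2\big(2-\tr(P_{\bar X_i}P_U)\big)\geq b_2^2\sum_k(1-t_k^2)\geq b_2^2\Big(1-\prod_kt_k^2\Big).
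\]
Now use $|v|=b_1b_2$.
\end{proof}

\subsection{A cooperative system}
An \emph{orthogonal harmonic bundle} is a harmonic bundle $(V,\phi,h)$ with a holomorphic symmetric form $Q$, such that $\phi$ is $Q$-skew and $h(x,y)=Q(x,\bar y)$ for a conjugation on $V$. Both $Q$ and the conjugation are $\nabla$-parallel. We assume that
\begin{equation}\label{hyp}
\operatorname{rank}\phi\leq4\ \text{ everywhere},\qquad\det(\lambda-\phi)=\lambda^{N-4}(\lambda^4+4q).
\end{equation}
Then $v$ is a holomorphic section of $\Lambda^4V\otimes K^2$. By \eqref{char}, $Q(\phi,\phi)=0$ and $Q(v,v)=4q$.

Define $\alpha\geq0$ by
\[
\alpha^2=\tfrac12\Big(|v|^2+\sqrt{|v|^4-16|q|^2}\Big).
\]
Where $v\neq0$, put $\beta=2q/\alpha$. Then $\alpha\geq|\beta|$ and
\begin{equation}\label{ab}
b_1^2b_2^2=|v|^2=\alpha^2+|\beta|^2,\qquad|v|^4-16|q|^2=(\alpha^2-|\beta|^2)^2.
\end{equation}
On the open set where $\alpha>|\beta|$, the function $\alpha$ is smooth, and we define
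\[
\eta=\frac{\alpha v-\beta\bar v}{\alpha^2-|\beta|^2}.
\]
A direct calculation gives $|\eta|=1$, $Q(\eta,\eta)=0$ and $v=\alpha\eta+\beta\bar\eta$. In particular $\eta,\bar\eta$ are orthonormal. Let $\xi$ be the component of $\nabla_zv$ orthogonal to both of them.

\begin{prop}\label{system}
Under the assumption \eqref{hyp},
\begin{align}
\triangle\log b_1^2&\geq b_1^2-b_2^2&&\text{where }\phi\neq0,\label{sys1}\\
\triangle\log\alpha^2&\geq\frac{\alpha^2-|\beta|^2}{b_1^2}+\frac{|\xi|^2}{\alpha^2-|\beta|^2}&&\text{where }\alpha>|\beta|.\label{sys2}
\end{align}
\end{prop}
\begin{proof}
Take a unit vector $x\in\bar X_1$ and let $y=\phi x/b_1$. Since $Q(\phi x,x)=0$, the vectors $\bar x,y$ form an orthonormal basis of $X_1$. Since $M$ is $Q$-skew, $\la Mx,x\ra=-\la M\bar x,\bar x\ra$. Hence
\begin{equation}\label{deltatr}
\delta(x)=\tr(MP_{X_1}).
\end{equation}
So \eqref{sys1} follows from Lemmas \ref{norm} and \ref{alg4}.

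For \eqref{sys2}, let $\psi=\log\alpha^2$, so that $|v|^2=e^\psi+4|q|^2e^{-\psi}$. Write $\nabla_zv=\alpha'\eta+\beta'\bar\eta+\xi$. Differentiating $|v|^2$ and $Q(v,v)$ gives
\[
\alpha'\alpha+\beta'\bar\beta=\partial_z|v|^2,\qquad\alpha'\beta+\beta'\alpha=2\partial_zq.
\]
This linear system has determinant $\alpha^2-|\beta|^2\neq0$. Its solution is
\[
\alpha'=\alpha\,\partial_z\psi,\qquad\beta'=2(\partial_zq-q\,\partial_z\psi)/\alpha.
\]
On the other hand, differentiating $e^\psi+4|q|^2e^{-\psi}$ twice gives
\[
\triangle|v|^2=(\alpha^2-|\beta|^2)\triangle\psi+|\alpha'|^2+|\beta'|^2.
\]
Comparing with \eqref{boch1}, we find
\[
(\alpha^2-|\beta|^2)\triangle\psi=\la Mv,v\ra+|\xi|^2.
\]
Now \eqref{sys2} follows from Lemma \ref{algv} and \eqref{ab}.
\end{proof}

\subsection{The comparison}
Let $(E,\phi)$ be a polystable $SL(4,\C)$-Higgs bundle with $\det(\lambda-\phi)=\lambda^4-q$. With the wedge product as $Q$, the bundle $\Lambda^2E$ is an orthogonal harmonic bundle. The eigenvalues of its Higgs field are $0,0$ and $(\pm1\pm\sqrt{-1})q^{1/4}$. A singular skew-symmetric $6\times6$ matrix has rank at most $4$, so \eqref{hyp} holds. Also
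\begin{equation}\label{wedge}
|\phi|^2_{\Lambda^2E}=2|\phi|^2_E.
\end{equation}
The Higgs bundle $(\ti E,\ti\phi)$ is symplectic, so $\Lambda^2\ti E=\ti V\oplus\mathcal O$, with zero Higgs field on $\mathcal O$. The rank $5$ Higgs bundle $\ti V$ lies in the Hitchin component for $SO_0(2,3)$.

\begin{thm}\label{schwarz4}
Let $(V,\phi,h)$ be an orthogonal harmonic bundle over $\Sigma$ satisfying \eqref{hyp}. Then
\[
b_1^2\leq2a_1^2,\qquad b_1^2b_2^2\leq2a_1^2(a_0^2+a_2^2),\qquad|\phi|^2\leq2(a_0^2+2a_1^2+a_2^2).
\]
If the last inequality is an equality at one point, then $V\cong(\ti V\otimes L_0)\oplus W'$ as an orthogonal Higgs bundle, where $L_0^2=\mathcal O$ and the Higgs field vanishes on $W'$.
\end{thm}
\begin{proof}
Step 1: We prove the inequalities.

Consider the globally defined continuous functions
\[
u_1=\log\frac{b_1^2}{2a_1^2},\qquad u_2=\log\frac{\alpha^2}{2a_1^2a_2^2},
\]
with values in $[-\infty,\infty)$. Where $v\neq0$, we have $|\beta|^2=2a_1^2a_0^2e^{-u_2}$. Subtracting \eqref{toda4} from \eqref{sys1} and \eqref{sys2}, we get
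\begin{align}
\triangle u_1&\geq2a_1^2(e^{u_1}-1)+a_0^2+a_2^2-b_2^2,\label{u1}\\
\triangle u_2&\geq e^{-u_1}(a_2^2e^{u_2}-a_0^2e^{-u_2})-(a_2^2-a_0^2)+\frac{|\xi|^2}{\alpha^2-|\beta|^2}.\label{u2}
\end{align}
Since $a_0<a_2$, the inequality \eqref{u2} is valid near every point where $u_2\geq0$. The function $s\mapsto s+4|q|^2/s$ is increasing for $s\geq2|q|$, and $\alpha^2\geq2|q|$. So by \eqref{ab}, for $t\geq0$,
\begin{equation}\label{mono}
u_2\leq t\quad\Longrightarrow\quad b_1^2b_2^2\leq2a_1^2(a_2^2e^t+a_0^2e^{-t}),
\end{equation}
with equality only if $u_2=t$.

Suppose that $m=\max_\Sigma\max(u_1,u_2/2)$ is positive and is attained at $p$. If $u_1(p)=m$, then \eqref{mono} with $t=2m$ gives $b_2^2\leq e^m(a_0^2+a_2^2)$ at $p$. By \eqref{u1} and Lemma \ref{order},
\[
\triangle u_1(p)\geq(e^m-1)(2a_1^2-a_0^2-a_2^2)>0.
\]
If $u_2(p)=2m$, then \eqref{u2} and $u_1\leq m$ give
\[
\triangle u_2(p)\geq a_2^2(e^m-1)+a_0^2(1-e^{-3m})>0.
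\]
Neither is possible at a maximum. Hence $u_1,u_2\leq0$, and the first two inequalities follow.

Put $B=2a_1^2$ and $A=a_0^2+a_2^2$, so that $0<A<B$. We have $b_2^2\leq b_1^2\leq B$ and $b_1^2b_2^2\leq AB$. If $b_1^2\leq\sqrt{AB}$, then $b_1^2+b_2^2\leq2\sqrt{AB}<A+B$. Otherwise,
\[
b_1^2+b_2^2\leq b_1^2+AB/b_1^2\leq A+B.
\]
This proves the third inequality. Equality at a point forces $b_1^2=B$ and $b_2^2=A$ there, that is, $u_1=u_2=0$.

\medskip
Step 2: We show that equality at one point propagates.

Since $u_2\leq0$, we have $b_2^2\leq Ae^{-u_1}$. So \eqref{u1} gives $\triangle u_1\geq Cu_1$ near any zero of $u_1$. Since $u_1\leq0$, the inequality \eqref{u2} gives $\triangle u_2\geq Cu_2$ near any zero of $u_2$. By the strong maximum principle, $u_1\equiv u_2\equiv0$.

It follows that $b_1>b_2>0$ and $\alpha>|\beta|$ everywhere. By \eqref{u2}, $\xi\equiv0$. Also $\triangle\log b_1^2=b_1^2-b_2^2$. By \eqref{deltatr}, equality holds everywhere in Lemma \ref{norm}(1) and in Lemma \ref{alg4}.

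\medskip
Step 3: We identify the Higgs bundle.

By Lemma \ref{norm}(2), the subbundles $X_1$ and $\bar X_1$ are parallel, and $\phi^*\phi$ preserves $X_1$. The two eigenvalues of $\phi^*\phi$ on $X_1$ lie in $\{b_1^2,b_2^2,0\}$. Their sum is $b_1^2+b_2^2$, by the equality in Lemma \ref{alg4}. So they are $b_1^2$ and $b_2^2$, and
\[
X_1=L_0\oplus L_-,\qquad L_0=X_1\cap\bar X_1,\qquad L_-\subset\bar X_2.
\]
Put $L_+=\bar L_-\subset X_2$. The lines $L_+,L_0,L_-$ are parallel and mutually orthogonal, and $L_0^2=\mathcal O$ because $\bar L_0=L_0$. Let $W$ be their orthogonal complement. Choose local unit sections $e_0=\bar e_0$ and $e_+=\bar e_-$ of these lines. Then
\[
\phi=b\,e_0\wedge e_-+e_+\wedge\sigma,\qquad v=b\,e_0\wedge e_-\wedge e_+\wedge\sigma,
\]
where $|b|=b_1$ and $\sigma\in W$. Hence $\eta=e_0\wedge e_-\wedge e_+\wedge\nu$ for a unit isotropic vector $\nu\in W$. Moreover $\sigma$ lies in the span of $\nu$ and $\bar\nu$, and its $\nu$-component has norm $\alpha/b_1>0$.

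We have $\xi=0$ and $\nabla_{\bar z}v=0$. So the first derivatives of $v$ and $\bar v$, and hence those of $\eta$, lie in the span of $\eta$ and $\bar\eta$. Differentiating $Q(\eta,\eta)=0$ shows that $\nabla\eta$ has no $\bar\eta$-component. Thus the line $\C\eta$ is parallel, and so is $R=\C\nu$. We obtain a parallel, hence holomorphic, splitting
\[
V=\bar R\oplus L_+\oplus L_0\oplus L_-\oplus R\oplus W',
\]
where $\phi$ vanishes on $W'$. By the formula for $\phi$, its components
\[
\bar R\to L_+K,\qquad L_+\to L_0K,\qquad L_0\to L_-K,\qquad L_-\to RK
\]
are isomorphisms. They identify the sum of the five lines with $(K^2\oplus K\oplus\mathcal O\oplus K^{-1}\oplus K^{-2})\otimes L_0$.

Since $\phi$ is skew, $Q$ on this sum is determined by $Q|_{L_0}$. The two remaining components $L_-\to\bar RK$ and $R\to L_+K$ determine each other for the same reason, and they are then fixed by the characteristic polynomial. So the sum depends only on $q$, up to tensoring with an orthogonal line bundle. By \eqref{wedge} and \eqref{toda4}, the bundle $\ti V$ attains equality, so it also has this form. This finishes the proof.
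\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=4$]
Apply Theorem \ref{schwarz4} to $\Lambda^2E$. By \eqref{wedge} and \eqref{toda4}, we get $g\leq\ti g$.

Suppose that equality holds at one point. Then $\Lambda^2E\cong(\ti V\otimes L_0)\oplus W'$, and taking determinants gives $W'\cong L_0$. Choose $L'$ with $L'^2=L_0$. Then $\Lambda^2E\cong\Lambda^2(\ti E\otimes L')$ as orthogonal Higgs bundles. After changing its sign on $W'$ if necessary, the isomorphism preserves the orientation. Two lifts of an $SO(6,\C)$-Higgs bundle to $SL(4,\C)$ differ by a line bundle whose square is trivial. So $(E,\phi)\cong(\ti E\otimes L,\ti\phi)$ with $L^4=\mathcal O$, and $g\equiv\ti g$.
\end{proof}

Corollary \ref{morse} follows from Theorem \ref{main} by integration.

\section{Minimal surfaces and translation lengths}\label{applications}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Let $\Sigma$ be the conformal structure induced by $f$. In the standard representation of $G$, the map $f$ defines a harmonic bundle over $\Sigma$ with $\tr\phi=\tr\phi^2=0$.

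If $G=SL(3,\C)$, the characteristic polynomial is $\lambda^3-q$. If $G=Sp(4,\C)$, it is even, so it is $\lambda^4-q$. In these two cases we apply Theorem \ref{main}.

If $G=SL(3,\mathbb H)$, the bundle has rank $6$, and $\phi$ is self-adjoint for a symplectic form. Its characteristic polynomial is the square of a cubic Pfaffian polynomial, and that cubic annihilates $\phi$. Since $\tr\phi=\tr\phi^2=0$, we get $\phi^3=q\cdot\Id$. Theorem \ref{schwarz3} compares this bundle with $\ti E\oplus\ti E$, which is the bundle of the Hitchin representation into $SL(3,\R)\subset SL(3,\mathbb H)$.

If $G=SO_0(2,m)$, we have an orthogonal harmonic bundle, and $\phi$ exchanges a summand of rank $2$ with its complement. So $\phi$ has rank at most $4$, and \eqref{hyp} holds for some $q$. Theorem \ref{schwarz4} compares this bundle with $\ti V$.

In each case the comparison bundle lies in the Hitchin component for $G'$ and has zero Hopf differential. Its harmonic map is the required minimal immersion $\ti f$.
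\end{proof}

For the translation lengths we need a lower bound on the Hitchin side. For $A\in SL(N,\C)$, let $\lambda_1(A)\geq\cdots\geq\lambda_N(A)$ be the logarithms of the moduli of the eigenvalues. Up to a fixed factor, which plays no role here,
\[
\ell_\rho(\gamma)^2=\sum_i\lambda_i(\rho(\gamma))^2.
\]
Let $\mathcal L(\gamma)$ be the infimum of $\int_ca_1|dz|$ over the closed curves $c$ in the free homotopy class of $\gamma$. We use the following two results.

\begin{itemize}
\item For $n=3$, the representation $\ti\rho$ preserves a hyperbolic affine sphere with Blaschke metric $2a_1^2|dz|^2$ \cite{Lab07,Loftin}. Tholozan \cite{Tholozan} proved that the Blaschke length of $\gamma$ is at most its Hilbert length. That is,
\[
\sqrt2\,\mathcal L(\gamma)\leq\tfrac12(\lambda_1-\lambda_3)(\ti\rho(\gamma)).
\]
\item For $n=4$, the corresponding representation into $SO_0(2,3)$ preserves a maximal surface in $\mathbb H^{2,2}$ with induced metric $4a_1^2|dz|^2$. Collier, Tholozan and Toulisse \cite{CTT} proved that the length of $\gamma$ in this metric is at most the logarithm of its spectral radius in $SO_0(2,3)$. That is,
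\[
2\mathcal L(\gamma)\leq(\lambda_1+\lambda_2)(\ti\rho(\gamma)).
\]
\end{itemize}

Both metrics have curvature $-1$ when $q=0$.

\begin{proof}[Proof of Corollary \ref{lengths}]
By the Cauchy--Schwarz inequality, $\lambda_1-\lambda_3\leq\sqrt2\,\ell_{\ti\rho}$ for $n=3$, and
\[
\lambda_1+\lambda_2=\tfrac12(\lambda_1+\lambda_2-\lambda_3-\lambda_4)\leq\ell_{\ti\rho}
\]
for $n=4$. In both cases, the results above give $\ell_{\ti\rho}(\gamma)\geq2\mathcal L(\gamma)$.

Let $c$ be a closed curve in the class of $\gamma$. The translation length is at most the length of the image under $f$ of a lift of $c$. In our normalization this says $\ell_\rho(\gamma)\leq\int|\Phi(\dot c)|$. Since $\tr\phi^2=0$, we have $|\Phi(\dot c)|=\sqrt2\,|\phi|\,|dz(\dot c)|$. By Theorem \ref{main} and Lemma \ref{order}, $|\phi|^2\leq|\ti\phi|^2\leq na_1^2$. Therefore
\[
\ell_\rho(\gamma)\leq\sqrt{2n}\,\mathcal L(\gamma)\leq\sqrt{n/2}\;\ell_{\ti\rho}(\gamma).\qedhere
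\]
\end{proof}

\end{document}
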